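\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\J}{\mathsf J}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\bf Nonlinear instability of the rest state\\[0.5ex] of an inextensible hanging string}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the long time behavior of an inextensible string in $\mathbb R^3$ which hangs from a fixed point under gravity. The vertical rest state minimizes the energy and is linearly stable. We prove that it is nevertheless nonlinearly unstable in all the weighted Sobolev spaces $X^m$, $m\ge4$, in which the problem has been shown to be locally well-posed. More precisely, smooth perturbations which are arbitrarily small in $X^m$, with $m$ as large as we please, can become arbitrarily large in $X^4$. Thus the known a priori estimates do not extend globally in time, even for small data. The cause is a resonance between four normal modes and the characteristics, which focuses short waves at an exponential rate.
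\end{abstract}

\section{Introduction}
A homogeneous inextensible string of unit length is attached to the origin of $\mathbb R^3$ and moves under the gravity $-e_3$. We count the arc length $s\in[0,1]$ from the free end. The position $x(s,t)\in\mathbb R^3$ and the tension $\tau(s,t)$ obey
\begin{equation}\label{Eq}
\begin{cases}
\ddot x-(\tau x')'=-e_3,\quad |x'|=1 &\text{for } 0<s<1,\\
x(1,t)=0,\quad \tau(0,t)=0,\\
(x,\dot x)|_{t=0}=(x_0^{\rm in},x_1^{\rm in}),
\end{cases}
\end{equation}
where a dot stands for $\partial_t$ and a prime for $\partial_s$. The constraint determines the tension at each time through
\begin{equation}\label{BVP}
-\tau''+|x''|^2\tau=|\dot x'|^2,\qquad \tau|_{s=0}=0,\qquad (\tau'-e_3\cdot x')|_{s=1}=0 .
\end{equation}
So \eqref{Eq} is a nonlocal quasilinear wave equation which degenerates at the free end. Its rest state is $(x_{\rm s},\tau_{\rm s})=((s-1)e_3,s)$, and its conserved energy can be written as
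\begin{equation}\label{Energy}
\tfrac12\|\dot x\|_{L^2}^2+\tfrac12\|s^{1/2}(x-x_{\rm s})'\|_{L^2}^2 .
\end{equation}

Iguchi and Takayama \cite{IT1} obtained a priori estimates, local in time, in weighted Sobolev spaces $X^m$ with $m\ge4$. The energy \eqref{Energy} only controls the $X^1$ norm. On the other hand, the linearization at the rest state is Bernoulli's equation $\ddot y=(sy')'$, whose regular solutions stay bounded in $X^m$. This leads to the basic question on the global dynamics: does a string which starts close to rest in a strong norm remain close to rest in a norm for which the local theory applies? We show that it does not. For any $m$, data arbitrarily close to rest in $X^m$ can reach an arbitrarily large $X^4$ norm; see Theorem \ref{th:main}.

\medskip
Let us describe the mechanism. Short waves travel along the rays $ds/dt=\pm\sqrt\tau$ and are reflected at both ends, so the rays form a flow on a circle. If the tension oscillates in resonance with this flow, one ray attracts the others, and short waves are compressed and gain energy. Here the string itself has to produce the oscillation, and the problem has no parameter with which to tune a resonance. We use as a parameter the amplitude $\ep$ of a small uniformly rotating state. On this state we superpose the counter-rotating mode of the same shape and two high modes of opposite circular polarizations. The first two modes form a slowly precessing ellipse. For special values of $\ep$, the precession compensates exactly for the dispersion of the two high modes.

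Two difficulties remain. First, waves of opposite polarizations do not act jointly on the tension at leading order, so it is not clear that the resonant coefficient is nonzero. We show that the elliptic motion makes the string weakly birefringent, by an amount with a definite sign, and that this effect dominates the coefficient. Second, we must follow the solution for much longer than the time in which the energy of a perturbation doubles, with only a bound in $X^4$ at our disposal. We do this by an almost conserved wave action, which lies half a derivative below the energy and is not affected by the compression.

\medskip
Earlier results on regular solutions of the initial value problem are local in time. Reeken \cite{Re} treated an infinite string near rest, and Preston \cite{Pr} a finite string without gravity. Iguchi and Takayama proved the local well-posedness of \eqref{Eq} in \cite{IT1,IT2,IT3}, and local well-posedness and a blow-up criterion for closed strings in \cite{IT4}. \c Seng\"ul and Vorotnikov \cite{SV} constructed generalized Young measure solutions. The rotating states are those of Kolodner \cite{Ko}.

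\medskip
Exponential growth of energy due to an attracting ray is well known for the linear wave equation with a periodically moving wall; see Cooper \cite{Co} and de la Llave and Petrov \cite{LP}. Growth of Sobolev norms from small data was proved for the cubic Schr\"odinger equation on $\mathbb T^2$ by Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT}, and for quasilinear equations in \cite{MM,LMMT,CGIS}. Our final monotonicity argument is a form of the positive commutator method used by Maspero \cite{Ma}, Maspero and Murgante \cite{MM}, and Langella, Maspero, Murgante, and Terracina \cite{LMMT}. The idea of letting finitely many modes generate a resonant transport term also appears in \cite{MM,LMMT}. As far as we know, those nonlinear results measure smallness and growth in the same norm, whereas our data are small in an arbitrarily stronger one. The signs in our wave action are the classical Krein signatures.

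\medskip
The paper is organized as follows. Section \ref{s:main} contains the main results. In Section \ref{s:rot} we study the spectrum of the rotating states, and in Section \ref{s:wkb} their high modes. In Section \ref{s:res} we construct resonant approximate solutions. Sections \ref{s:en} and \ref{s:act} give the energy and action estimates for the system linearized around them. The proofs are completed in Section \ref{s:proof}.

\medskip\noindent
{\bf Notation.} $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2(0,1)$. An integral without limits is taken over $0<s<1$, unless another variable is shown. The dot product is extended bilinearly to $\mathbb C^3$. We put $\J y=e_3\times y$ and $e_\pm=(e_1\mp ie_2)/\sqrt2$, so that $\J e_\pm=\pm ie_\pm$, $e_\pm\cdot e_\pm=0$, and $e_+\cdot e_-=1$. For $q\in\mathbb Z^3$ we put $|q|=|q_0|+|q_1|+|q_2|$. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$.

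\section{Main results}\label{s:main}
Let $X^m$ be the space of functions $y$ on $(0,1)$ with finite norm $\|y\|_{X^m}^2=\sum_{j\le m}\|s^{j/2}\partial_s^jy\|^2$. This norm is equivalent to the one in \cite{IT1}, and to the $H^m$ norm of the radial function $y(|\cdot|^2)$ on the unit disc; see \cite[Section 2.1]{IT3}. We put
\[
\|(y_0,y_1)\|_m=\|y_0\|_{X^m}+\|y_1\|_{X^{m-1}} .
\]
We call data \emph{admissible of order $m$} if they belong to $C^\infty([0,1])$ and satisfy $|x_0^{{\rm in}\,\prime}|=1$, $x_0^{{\rm in}\,\prime}\cdot x_1^{{\rm in}\,\prime}=0$, $e_3\cdot x_0^{{\rm in}\,\prime}(1)>0$, and the compatibility conditions $\partial_t^jx(1,0)=0$ for $0\le j\le m-1$. Here the time derivatives are computed from the equation of motion and \eqref{BVP}.

We use the following known facts. By \cite[Theorem 1.1]{IT3}, data in $X^4\times X^3$ which satisfy the two constraints, the compatibility conditions up to order $3$, and $\inf\tau/s>0$ generate a unique solution $x\in\bigcap_{j\le4}C^j([0,T];X^{4-j})$ with $\inf\tau/s>0$. The time $T$ depends only on the norm of the data and on the initial lower bound of $\tau/s$. By \cite[Lemmas 3.4 and 9.2]{IT1}, at any time at which $\|(x,\dot x)\|_4\le K$ and $e_3\cdot x'(1)\ge\frac12$ we have
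\begin{equation}\label{known}
C(K)^{-1}s\le\tau\le C(K)s,\qquad \|\partial_t^jx\|_{X^{4-j}}\le C(K)\quad(0\le j\le4).
\end{equation}
By the solution we always mean the maximal solution in this class.

\begin{theorem}\label{th:main}
For any integer $m\ge4$ and any $\delta,K>0$ there exist admissible data of order $m$, and a time $t>0$ in the interval of existence of the solution to \eqref{Eq}, such that
\[
\|(x_0^{\rm in}-x_{\rm s},x_1^{\rm in})\|_m<\delta,\qquad \|(x(t)-x_{\rm s},\dot x(t))\|_4>K .
\]
\end{theorem}

From the $k$-th normal mode bifurcates a family of uniformly rotating solutions $e^{\Omega t\J}x_\ep(s)$, $\Omega=\Omega(\ep)$, which tend to the rest state in $C^\infty$ as $\ep\to0$; see Section \ref{s:rot}. Hence Theorem \ref{th:main} follows from the next result.

\begin{theorem}\label{th:rot}
For any integer $m\ge4$ there exist $k$ and arbitrarily small $\ep_*>0$ with the following property. For any $\delta,K>0$ there exist admissible data of order $m$ with
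$\|(x_0^{\rm in}-x_{\ep_*},\,x_1^{\rm in}-\Omega(\ep_*)\J x_{\ep_*})\|_m<\delta$
whose solution satisfies $\|(x(t),\dot x(t))\|_4>K$ for some $t>0$.
\end{theorem}

\begin{remark}\rm
(1) By \eqref{Energy} the rest state is stable in $\|\cdot\|_1$. If $\delta$ is small in terms of $K$, interpolation shows that the solution stays close to rest in $\|\cdot\|_3$ until its $X^4$ norm reaches $K$. The instability is therefore a transfer of energy to short waves, and the string remains taut throughout.

(2) We do not claim that a single solution is unbounded or blows up. Our solutions are not planar, and the question for planar motions is left open.
\end{remark}

Throughout the proof we fix $m$ and put $N=10^4m$. We then choose, in this order, a large integer $k$, two much larger integers $a<b$ which determine $\ep_*$, and a small amplitude $\mu$. Constants may depend on the parameters already chosen.

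\section{Rotating states and their spectrum}\label{s:rot}
Let $j_n$ be the $n$-th positive zero of the Bessel function $J_0$. For $n\in\mathbb Z\setminus\{0\}$ we put
\[
\sigma_n=\operatorname{sgn}n,\qquad \tilde n=n-\tfrac14\sigma_n,\qquad
\omega_n=\tfrac12\sigma_nj_{|n|}=\tfrac\pi2(\tilde n+\sigma_n\delta_{|n|}).
\]
By McMahon's expansion and Sturm's theorem that $j_{n+1}-j_n$ increases to $\pi$ \cite[Chapter XV]{Wa}, the sequence $\delta_n$ is positive, strictly decreasing, and strictly convex, and
\begin{equation}\label{McM}
\delta_1<\tfrac1{50},\qquad \delta_n=(8\pi^2\tilde n)^{-1}+O(n^{-3}).
\end{equation}
We put $\Phi(\rho)=2J_1(\rho)/\rho$ and $f(s)=\Phi(2\omega_k\sqrt s)$.

\subsection{Rotating states and the linearized system}
In a frame rotating with angular velocity $\Omega$, the derivative $\partial_t$ of a vector becomes $D=\partial_t+\Omega\J$. The formulas $\tau_\ep x_\ep'=s(\ep\theta,0,1)$, $|x_\ep'|=1$, $x_\ep(1)=0$ define a stationary solution $U_\ep=(x_\ep,\tau_\ep)$ in this frame provided that
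\[
(s\theta)''+\Omega^2\theta(1+\ep^2\theta^2)^{-1/2}=0,\qquad\theta(0)=1,\qquad(s\theta)'(1)=0 .
\]
The first two conditions form a Volterra equation, whose solution is smooth in $s$ and analytic in $(\ep^2,\Omega)$. For $\ep=0$ the last condition reads $J_0(2\Omega)=0$. The implicit function theorem thus gives $\Omega=\omega_k+O(\ep^2)$ and $\theta=f+O(\ep^2)$. We introduce the optical length
\[
r=\int_0^s\tau_\ep^{-1/2}d\sigma,\qquad \ell=r|_{s=1}=2+O(\ep^2),\qquad\varpi=\pi/\ell .
\]
Smooth functions of $s$ are the same as smooth even functions of $r$.

Given a background $(x,\tau)$ with $u=x'$, the linearization of the equations $D^2x-(\tau x')'+e_3=0$ and $\frac12(|x'|^2-1)=0$ is
\begin{equation}\label{P}
PW=\bigl(D^2y-(\tau y'+\nu u)',\ u\cdot y'\bigr),\qquad W=(y,\nu),\quad y(1)=0,\quad\nu(0)=0 .
\end{equation}
It is formally symmetric. With $\mathfrak w(W_1,W_2)=\int(y_1\cdot Dy_2-Dy_1\cdot y_2)$ and the bilinear $L^2$ pairing, we have
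\begin{equation}\label{Green}
\tfrac d{dt}\mathfrak w(W_1,W_2)=\av{W_1,PW_2}-\av{PW_1,W_2}.
\end{equation}
Let $P_\ep$ be this operator for $U_\ep$, and let $P_\ep(\eta)$ be obtained by replacing $\partial_t$ by $i\eta$. Let $\mathcal X$ be the Hilbert space of pairs $W$ with $y\in X^1$, $y(1)=0$, and $s^{-1/2}\nu\in L^2$. The operator $P_\ep(\eta):\mathcal X\to\mathcal X^*$ is Fredholm of index zero. Indeed, the term $D^2y$ is compact, and the rest is a pointwise nondegenerate form in $(s^{1/2}y',s^{-1/2}\nu)$.

If $P_\ep(\eta)W=(F_1,F_2)$ is smooth on $[0,1]$, then so is $W$. In fact, $(y',\nu/s)$ is a smooth linear function of $F_2$ and of the average $s^{-1}\int_0^s(D^2y-F_1)$, and averaging preserves $H^j(0,1)$.

For estimates at high frequency we use $v=y'$. Let the background be an exact solution, written in the fixed frame, and let $\nabla_t,\nabla_s$ be the derivatives followed by the projection onto $u^\perp$. For $v\perp u$ consider
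\begin{equation}\label{L}
\begin{cases}
\nabla_t^2v-\tau\nabla_s^2v-2\tau'\nabla_sv-(\dot u\cdot v)\dot u+\tau(u'\cdot v)u'-\tau''v-\nu\nabla_su'-2\nu'u'=F,\\
\nu''-|u'|^2\nu-2\tau u'\cdot\nabla_sv+2\dot u\cdot\nabla_tv=H,\qquad \nu|_{s=0}=0,\\
\tau\nabla_sv+\tau'v+\nu u'=g,\qquad\nu'-\tau u'\cdot v=h\qquad\text{on } s=1 .
\end{cases}
\end{equation}
With zero right-hand sides, these are the normal and tangential parts of $\ddot v=(\tau v+\nu u)''$ and $(\tau v+\nu u)'|_{s=1}=0$. So the homogeneous system is equivalent to $PW=0$.

We write $v=v_+\mathsf E_++v_-\mathsf E_-$, where $\mathsf E_\pm$ is the image of $e_\pm$ under the minimal rotation taking $e_3$ to $u$. The derivatives $\nabla_t,\nabla_s$ preserve the two polarizations. For $U_\ep$ we have $\nabla_s\mathsf E_\pm=0$ and $\nabla_t\mathsf E_\pm=\mp i\Omega(1-u_3)\mathsf E_\pm$. A field of frequency $\eta$ in the rotating frame has components $v_\pm$ of frequencies $\eta\pm\Omega$. For such fields we put $\Lambda=1+|\eta|$, $z=1+\Lambda r$, and
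\[
[v]=\sup z^{3/2}\bigl(|v|+\Lambda^{-1}|v_r|\bigr),\qquad [F]_*=\Lambda^{-1}\int_0^\ell z^{3/2}|F|\,dr .
\]

\begin{lemma}\label{l:spec}
Let $\ep>0$ be small.

{\rm(1)} The set of $\eta$ with $|\operatorname{Im}\eta|\le1$ at which $P_\ep(\eta)$ is not invertible is $\Sigma=\{\pm\eta_n\}_{n\ne0}$. Here $\eta_n=\lambda_n-\Omega$ is real, $\lambda_k=\Omega$, and $\lambda_n=2\omega_n/\ell+O(\ep^2)$ uniformly in $n$. The kernel at $0$ is spanned by $(\J x_\ep,0)$. The points $\pm\eta_n$, $n\ne k$, are nonzero, uniformly separated, and algebraically simple. On the kernel at $\eta=\eta_n$, $n\neq k$, the form $\Gamma_\eta(W)=((\eta-i\Omega\J)y,y)$ has the sign $\sigma_n$.

{\rm(2)} If $|\operatorname{Im}\eta|\le1\le|\operatorname{Re}\eta|$ and $H=h=0$, then solutions of \eqref{L} on $U_\ep$ of frequency $\eta$ satisfy
\[
\operatorname{dist}(\eta,\Sigma)\,[v]\lesssim[F]_*+\Lambda^{1/2}|g|,\qquad
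|\nu'|\lesssim\ep\Lambda^{-1}z^{-1/2}([v]+[F]_*).
\]

{\rm(3)} $\lambda_n$ is holomorphic in $\ep$, with $|\lambda_n-\omega_n|\le1$, for $|\ep|\le C^{-1}|n|^{-1/2}$.
\end{lemma}

\begin{proof}
We start from the model problem
\[
-\bigl(\partial_r^2+\tfrac3r\partial_r+(\eta\pm\Omega)^2\bigr)v_\pm=F_\pm,\qquad \bigl(\partial_r+\tfrac2\ell\bigr)v_\pm|_{r=\ell}=g_\pm .
\]
Put $\lambda=\eta\pm\Omega$. The regular solution $\Phi(\lambda r)$ is $O(z^{-3/2})$, and the boundary operator sends it to $2J_0(\lambda\ell)/\ell$. A second solution with Wronskian $r^{-3}$ is $O(r^{-2}z^{1/2})$, with derivative $O(r^{-3}z^{3/2})$. Variation of constants gives the first estimate in (2) for the model, with $\Sigma$ replaced by $\{\pm(2\omega_n/\ell-\Omega)\}$.

If $\omega_l+\omega_n=2\omega_k$, then $\tilde l+\tilde n=2\tilde k$ by \eqref{McM}. Hence $l,n>0$, and $l=n=k$ by convexity. Moreover, modulo $\pi/4$ the numbers $\pm(\omega_n-\omega_k)$ tend to $\mp\pi\delta_k/2$ as $|n|\to\infty$. So the model eigenvalues are uniformly separated, except for a pair near $0$.

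We solve for $\nu$ in terms of $v$ in \eqref{L}. Direct integration gives $|\nu'|\lesssim\ep\Lambda^{-1/2}[v]$. Also $\dot u,u',u''=O(\ep)$, $\tau''=O(\ep^2)$, and $\tau\partial_s^2+2\tau'\partial_s=\partial_r^2+(3/r+O(\ep^2))\partial_r$. Therefore the reduced problem for $v$ differs from the model by $O(\ep^2)$, as an operator from the norm $[v]$ to the norm $[F]_*+\Lambda^{1/2}|g|$, uniformly in $\eta$. It is thus invertible outside the discs of radius $C\ep^2$ around the model eigenvalues. By the operator Rouch\'e theorem \cite{GS}, the algebraic multiplicities in the discs are those of the model.

The simple eigenvalues are real because $P_\ep(\eta)^*=P_\ep(\bar\eta)$. The solutions $(\J x_\ep,0)$ and $\partial_\ep U_\ep+t\,\partial_\ep\Omega\,(\J x_\ep,0)$ exhaust the multiplicity two near $0$; here $\partial_\ep\Omega\ne0$ by \eqref{shift} below. The maximum principle, applied to $\eta\mp\eta_n$ times the inverse on a disc of fixed radius, gives the first estimate in (2). The sign of $\Gamma_{\eta_n}$ is clear if $|\eta_n|>\Omega$. For the finitely many other $n$ it follows by continuity from $\ep=0$, where $\Gamma_{\eta_n}=\omega_n\|y\|^2$. For (3) we repeat the argument in the fixed variable $2\sqrt s$, after dividing the equation by $\tau_\ep/s$. The perturbation is then $O(|\ep|^2\Lambda)$.

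It remains to estimate $\nu'$. We have $\eta^2v=-r^{-3}(r^3v_r)_r+F^\sharp$ with $[F^\sharp]_*\lesssim[v]+[F]_*$. Since $r^{-2}(r^3v_r)_r=(rv_r+2v)_r$, integration by parts gives, for any smooth $\psi$,
\[
\Bigl|\int_s^1\psi\cdot v\,d\sigma\Bigr|\lesssim\Lambda^{-2}z^{-1/2}([v]+[F]_*).
\]
We integrate the equation for $\nu$ over $[s,1]$, apply this bound to $\dot u\cdot\nabla_tv$, and integrate $\tau u'\cdot\nabla_sv$ by parts. The second estimate in (2) follows.
\end{proof}

\subsection{Frequency shifts}
For a function $\psi$ of $s=r^2/4$ we write $\av\psi=\frac12\int_0^2\psi\,dr$. We put
\[
\beta=\frac\Omega\ell\int_0^\ell(1-u_3)\,dr=\tfrac12\ep^2\omega_k\av{f^2}+O(\ep^4).
\]

\begin{lemma}\label{l:shift}
If $k$ is large, there are constants $p,p'>0$ such that
\[
\lambda_k+\lambda_{-k}-2\beta=p\ep^2+O(\ep^3),\qquad
\lambda_n+\lambda_{-n}-2\beta=p_n\ep^2+O(n^{3/2}\ep^3)\quad(n>k),
\]
where $n^2p_n\to p'$ as $n\to\infty$.
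\end{lemma}

\begin{proof}
Let $x_h=x_1+ix_2$. Integrating the vertical equation of motion, we obtain
\[
\ddot x_h=(\tau x_h')',\qquad
\tau=s+\tfrac12s|x_h'|^2+\tfrac12\partial_t^2\int_0^1\min(s,\sigma)|x_h'(\sigma)|^2d\sigma+O(x_h^4).
\]
Let $L=\partial_ss\partial_s$ and $\phi_n=J_0(2\omega_n\sqrt s)/|J_1(2\omega_n)|$. Then $L\phi_n=-\omega_n^2\phi_n$, $\|\phi_n\|=1$, and $\phi_n'(1)^2=\omega_n^2$. Put
\[
g_n=-\int_s^1f\phi_n'\,d\sigma,\qquad I_n=\int s(g_n')^2,\qquad G_n=\int g_n^2 .
\]
We insert $x_h'=\ep fe^{i\Omega t}+\cdots$, linearize in the direction $\phi_ne^{i\lambda_nt}$, and project onto $\phi_n$. This gives
\begin{equation}\label{shift}
\Omega^2=\omega_k^2+\tfrac12\ep^2I_k+O(\ep^3),\qquad
\lambda_n^2=\omega_n^2+\ep^2\bigl(I_n-\tfrac12(\omega_n-\omega_k)^2G_n\bigr)+O(\ep^3)
\end{equation}
for fixed $n\ne k$. Together with Lemma \ref{l:spec}(3) and Cauchy's estimate, we get the stated expansions with
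\[
p=\omega_k\bigl(G_k-I_k/(4\omega_k^2)-\av{f^2}\bigr),\qquad p_n=\omega_k(G_n-\av{f^2}).
\]

In the rest of this proof $r=2\sqrt s$. As $k\to\infty$, $\phi_k'$ is a multiple of $f$ with a factor of size $k^{5/2}$. Hence $I_k/\omega_k^2+\av{f^2}\lesssim1/k$. On the other hand, $\int_s^1f^2\gtrsim k^{-3}r^{-1}$ for $1/k\le r\le1$, so $G_k\gtrsim k^{-1}\log k$. This proves $p>0$.

We next fix $k$, let $n\to\infty$, and drop the index $n$. For smooth $\psi$ we multiply $L\phi=-\omega^2\phi$ by $\psi\phi$ and by $s\psi\phi'$, and find
\begin{align}
\int s\psi(\phi')^2&=\omega^2\int\psi\phi^2+\tfrac12\int(L\psi)\phi^2,\label{id1}\\
\int(2s\psi'+\psi)\phi^2&=\psi(1)-\frac1{2\omega^2}\int L(s\psi')\,\phi^2.\label{id2}
\end{align}
Since $2s\psi'+\psi=(r\psi)_r$, it follows that $\int\psi\phi^2\to\av\psi$ for all smooth $\psi$. Integration by parts gives, in $L^2$,
\begin{align*}
\omega^2g&=\omega^2f\phi+sf'\phi'-f'(1)\phi'(1)-sf''\phi+o(1),\\
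Lg+\omega^2g&=2sf'\phi'-f'(1)\phi'(1)-sf''\phi+o(1),
\end{align*}
and also $\int f\phi=-\omega^{-2}f(1)\phi'(1)+O(\omega^{-2})$. We multiply the two lines and integrate. The boundary terms cancel because $f'(1)=-f(1)$, and we obtain
\[
\omega^2G-I=\int g(Lg+\omega^2g)\ \longrightarrow\ \av{2s(f')^2-(sff')'-sff''}=3\av{f_r^2}+f(1)^2 .
\]
Now we use \eqref{id1} with $\psi=f^2$, and \eqref{id2} with $\psi=\psi_f:=r^{-1}\int_0^rf^2dr$. The result is
\[
\omega^2(G-\av{f^2})\ \longrightarrow\ \tfrac14\av{L(f^2+\psi_f)}+3\av{f_r^2}+f(1)^2 .
\]
Here $L=\partial_r^2+r^{-1}\partial_r$ and $(f^2)_r=2\partial_r\psi_f+r\partial_r^2\psi_f$. So this limit, divided by $\omega_k$, tends as $k\to\infty$ to
\[
\frac12\int_0^\infty\Bigl(\frac{3\Phi\Phi_\rho}{4\rho}+3\Phi_\rho^2\Bigr)d\rho .
\]
The Fourier transform of $\Phi$ is a multiple of $(1-\xi^2)_+^{1/2}$, so $\int_0^\infty\Phi_\rho^2=\frac15\int_0^\infty\Phi^2$. The equation $\Phi_{\rho\rho}+3\Phi_\rho/\rho+\Phi=0$ then gives $\int_0^\infty\Phi\Phi_\rho/\rho=-\frac4{15}\int_0^\infty\Phi^2$. The last display therefore equals $\frac15\int_0^\infty\Phi^2>0$, which proves $p'>0$.
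\end{proof}

\section{High frequency waves}\label{s:wkb}
We need the high modes on $U_\ep$, and also their first order variation when the counter-rotating mode $-k$ is switched on. Put $\xi_0=-\eta_{-k}=2\Omega+O(\ep^2)$. Let $\Psi_0\in\ker P_\ep(\xi_0)$ depend smoothly on $\ep$, normalized so that $v=\ep fe_-/\sqrt2+O(\ep^2)$. We consider the background
\[
B=U_\ep+A_0\Psi_0,\qquad \dot A_0=i\xi_0A_0,\qquad A_0^2=0 .
\]
Here $A_0$ is a formal variable, and functions of $A_0$ mean their Taylor polynomials of degree one. In this sense $B$ is an exact solution. In the fixed frame,
\begin{equation}\label{uB}
u=e_3+\frac{\ep f}{\sqrt2}\bigl(e^{i\Omega t}e_++(1+A_0)e^{-i\Omega t}e_-\bigr)+O(\ep^2),\qquad\tau=s(1+O(\ep^2)).
\end{equation}
A field on $B$ has frequency $\eta$ if in the rotating frame it has the form $e^{i\eta t}(W^0(s)+A_0W^1(s))$. Estimates for such a field refer to both coefficients. After eliminating $\nu$ and dividing by $\tau/\tau_\ep$, the coefficient of $A_0$ in \eqref{L} is $O(\ep^2\Lambda)$ in the norms of Lemma \ref{l:spec}. Hence Lemma \ref{l:spec}(2) holds on $B$, with the same proof, whenever $\ep^2\Lambda\lesssim1$ and both $\eta$ and $\eta+\xi_0$ stay away from $\Sigma$.

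We define numbers $d_n$ by
\begin{equation}\label{dn}
\lambda_n=\beta+\varpi(\tilde n+d_n).
\end{equation}
Then $d_n=\sigma_n\delta_{|n|}+O(\ep^2)$ uniformly in $n$.

\begin{proposition}\label{p:wkb}
{\rm(1)} Uniformly for small $\ep$, as $n\to\pm\infty$,
\[
d_n=\mathsf c_1\tilde n^{-1}+\mathsf c_2\tilde n^{-2}+\mathsf c_3\tilde n^{-3}+O(n^{-4}),
\]
where the $\mathsf c_j$ are smooth functions of $\ep$, $\mathsf c_1(0)>0$, and $\mathsf c_2\simeq\ep^2$.

{\rm(2)} Let $|n|\to\infty$ with $\ep^2|n|\simeq1$. The homogeneous system \eqref{L} on $B$ has a solution of frequency $\eta_n$, unique up to a factor, and
\begin{align*}
v_+&=e^{i\lambda_nt}\bigl\{\Phi(\lambda_nr)+O(|n|^{-1})+A_0\,O(1)\bigr\},\\
v_-&=e^{i(\lambda_n-2\Omega)t}\bigl\{\kappa_nA_0\Phi(\lambda_nr)+O(n^{-2})\bigr\}
\end{align*}
in the norm $[\,\cdot\,]$. The constant $\kappa_n$ satisfies
\[
\kappa_n=\frac{S+o(1)}{2p\lambda_n},\qquad S=\av{\omega_k^2f^2+3f_r^2}+f(1)^2>0 .
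\]
Moreover,
\begin{equation}\label{point}
z|v'|+s|v''|\lesssim n^2z^{-3/2},\qquad|\nu'|\lesssim\ep|n|^{-1}z^{-1/2},\qquad|\nu''|\lesssim\ep|n|z^{-3/2}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} Characteristic coordinates. We extend $c=(\tau/\tau_\ep)^{1/2}$ evenly to $|r|\le\ell$ and identify $r=\ell$ with $r=-\ell$. The reflected rays are then the integral curves of $\partial_t+c\partial_r$. Since $\xi_0/\varpi$ stays away from $\mathbb Z$, there is a unique $\Xi=r+A_0\Xi_0(r)$ with $(\partial_t+c\partial_r)\Xi=1$ and $\Xi_0(\ell)=\Xi_0(-\ell)$. We have $\Xi_0=O(\ep^2)$. Define
\[
\vartheta\mp\varrho=t-\Xi(t,\pm r),\qquad\zeta=\varrho^2/4 .
\]
Then $(\vartheta,\zeta)$ are smooth coordinates up to $s=0$, and $\varrho=\ell$ on $s=1$. Comparing principal parts, and the coefficients of $\partial_\zeta$ at $s=0$, we see that $\partial_t^2-\tau\partial_s^2-2\tau'\partial_s$ is a nonvanishing multiple of $\Box=\partial_\vartheta^2-\zeta\partial_\zeta^2-2\partial_\zeta$ plus a smooth vector field tangent to $\zeta=0$.

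\medskip\noindent
{\bf Step 2.} Formal solutions. Let $\lambda$ be a large parameter of either sign. We put $\Phi=\Phi(\lambda\varrho)$ and $\Theta=J_0(\lambda\varrho)/\lambda$, so that
\[
\partial_\zeta\Theta=-\lambda\Phi,\qquad\partial_\zeta(\zeta\Phi)=\lambda\Theta .
\]
Let $\mathcal M^j$ be the space of expressions $\lambda^je^{i\lambda\vartheta}(g_1\Phi+g_2\Theta)$, where $g_1,g_2$ are formal power series in $1/\lambda$ with smooth coefficients. The symbol of such an expression is the leading coefficient $w$ of $g_1+\frac i2\varrho g_2$. It is an arbitrary smooth function on $|\varrho|\le\ell$, and it determines the class modulo $\mathcal M^{j-1}$. The two identities give the following rules.
\begin{itemize}
\item $\Box$ maps $\mathcal M^j$ into $\mathcal M^{j+1}$ and acts on symbols as $2i(\partial_\vartheta-\partial_\varrho)$.
\item $\partial_\vartheta$ and $\zeta\partial_\zeta$ map $\mathcal M^j$ into $\mathcal M^{j+1}$ and multiply symbols by $i$ and $i\varrho/2$.
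\item $\psi\mapsto(\zeta\psi)''$ maps $\mathcal M^j$ into $\mathcal M^{j+2}$ and multiplies symbols by $-(\zeta'+\frac12\varrho\vartheta')^2\ne0$.
\end{itemize}
By the last rule, for $v_\pm\in\mathcal M^j$ the second differential equation in \eqref{L} has a unique solution $\nu\in\zeta\mathcal M^{j-1}$. It vanishes at $s=0$, and $\nu'\in\mathcal M^j$. The first equation then becomes a sequence of transport equations along $\partial_\vartheta-\partial_\varrho$, all with the same operator, and this operator preserves the polarization.

We look for solutions of frequency $\lambda-\Omega$. Their amplitudes are combinations of
\[
\mathsf E_+,\qquad e^{-2i\Omega t}\mathsf E_-,\qquad A_0\mathsf E_+,\qquad A_0e^{-2i\Omega t}\mathsf E_-,
\]
which we number from $1$ to $4$, with coefficients depending only on $r$. The transport equations are therefore regular linear ordinary differential equations on $[-\ell,\ell]$. For each $w^0\in\mathbb C^4$ we obtain a unique formal solution $v\in\mathcal M^0$ with $g_1|_{s=0}=w^0$.

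There are also slow formal solutions, of the form $e^{i\lambda\vartheta(t,1)}$ times a series with smooth coefficients. For these, $\nabla_t^2$ dominates the first equation, so $v$ is smaller than $\nu$ by a factor $\ep\lambda^{-2}$. At each order we then solve an equation $\nu''-|u'|^2\nu=\cdots$ with $\nu(0)=0$, and $\nu'(1)$ can be prescribed.

\medskip\noindent
{\bf Step 3.} Boundary conditions. Put $\varphi=\lambda\ell-\frac{3\pi}4\operatorname{sgn}\lambda$. By Hankel's expansions, near $s=1$ the solution $v\in\mathcal M^0$ is a sum of two waves. On $s=1$ they are $C|\lambda|^{-3/2}e^{\pm i\varphi}e^{i\lambda\vartheta}$ times formal series with leading terms $w|_{\varrho=\pm\ell}$. These series do not depend on the sign of $\lambda$. To each wave we add a slow solution so that the last condition in \eqref{L} holds. The remaining boundary condition takes the form $(e^{i\varphi}M_+-e^{-i\varphi}M_-)w^0=0$ with formally invertible matrices $M_\pm$, that is,
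\begin{equation}\label{quant}
Mw^0=e^{-2i\varphi}w^0,\qquad M=M_-^{-1}M_+ .
\end{equation}

The matrix $M$ is a formal series in $1/\lambda$ with coefficients smooth in $\ep$. It is block lower triangular for the splitting $\{1,2\},\{3,4\}$. Since $\nu$ is $O(\ep)$ and enters the equations for $v$ with coefficients $O(\ep)$, both $M$ and the amplitudes of $v$ differ by $O(\ep^2)$ from their values at $\ep=0$. At $\ep=0$ the matrix is diagonal, and the first and fourth solutions are exactly $e^{i\lambda t}\Phi$ times a constant vector, so $M_{11}=M_{44}$. Hence all off-diagonal entries are $O(\ep^2)$, and those which change the polarization are $O(\ep^2/\lambda)$. Integrating the first transport equation, we get
\[
M_{jj}=e^{2i\ell o_j}+O(1/\lambda),\qquad(o_1,\dots,o_4)=(-\beta,\ \beta-2\Omega,\ \xi_0-\beta,\ \xi_0-2\Omega+\beta).
\]
So $M_{22}$ and $M_{33}$ stay away from $M_{11}$. By Lemma \ref{l:shift}, on the other hand,
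\begin{equation}\label{M44}
M_{44}-M_{11}=-4ip\ep^2\bigl(1+O(\ep+|\lambda|^{-1})\bigr).
\end{equation}

\noindent
{\bf Step 4.} The entry $M_{41}$. We compute the coefficient of $\ep^2/\lambda$. For a wave with phase $\lambda(t\pm r)$, the second equation in \eqref{L} gives $\nu'=2(\tau u'\mp\sqrt\tau\,\dot u)\cdot v$ to leading order. The leading terms in the first equation which change the polarization are therefore
\[
\mathcal Vv=-(\dot u\cdot v)\dot u-3(u_r\cdot v)u_r\pm4(\dot u\cdot v)u_r .
\]
By \eqref{uB}, $\mathcal V_{41}=-\ep^2(\omega_k^2f^2+3f_r^2)+O(\ep^3)$; the mixed term does not contribute. The slow solution has $\nu(1)=-(u'\mp2\dot u)\cdot v$ to leading order. So the term $\nu u'$ in the boundary condition is a matrix $\mathcal B$ applied to $v$, with $\mathcal B_{41}=-\ep^2f(1)^2+O(\ep^3)$. To the order considered, the fourth amplitude solves $2i\lambda\partial_rw_4=\mathcal V_{41}w_1$, and the boundary operator contributes the factors $1\pm\mathcal B/(i\lambda)$ to $M_\pm$. Thus
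\begin{equation}\label{M41}
M_{41}=\frac1{2i\lambda}\Bigl(\int_{-\ell}^\ell\mathcal V_{41}\,dr+4\mathcal B_{41}\Bigr)+\cdots
=\frac{2i\ep^2}\lambda\bigl(S+O(\ep+|\lambda|^{-1})\bigr).
\end{equation}

\noindent
{\bf Step 5.} Conclusion. The upper left block of $M$ has a simple formal eigenvalue $M_{11}+O(\ep^4/\lambda^2)$. We truncate all series at a high order and equate this eigenvalue with $e^{-2i\varphi}$. For each large $|n|$ this gives a number $\lambda=\beta+\varpi(\tilde n+\sum_j\mathsf c_j(\ep)\tilde n^{-j})$ and an approximate solution of \eqref{L} on $U_\ep$ with $[v]\simeq1$. Its residual is $O(|n|^{-j_0})$, with $j_0$ as large as we please. We remove $(H,h)$ by correcting $\nu$. Lemma \ref{l:spec}(2) then shows that $d_n\sim\sum_j\mathsf c_j\tilde n^{-j}$ to all orders, uniformly in $\ep$.

We have $\mathsf c_j(\ep)=\mathsf c_j(0)+O(\ep^2)$, and $\mathsf c_j(0)=0$ for even $j$. We compare the resulting expansion of $d_n+d_{-n}$ with Lemma \ref{l:shift} along $\ep=n^{-10}$. This shows that $\mathsf c_2/\ep^2$ has a positive limit, and (1) is proved.

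Now let $\ep^2|n|\simeq1$ and $\lambda=\lambda_n$. By Step 3, the eigenvector in \eqref{quant} is
\[
w^0=\bigl(1,\ O(\ep^2/\lambda),\ O(\ep^2),\ \kappa_n\bigr),\qquad
\kappa_n=-\frac{M_{41}+O(\ep^4/\lambda)}{M_{44}-M_{11}+O(\ep^4/\lambda^2)} .
\]
The formula for $\kappa_n$ follows from \eqref{M44} and \eqref{M41}. Expanding the phases in $A_0$ costs only a factor $\lambda\ep^2=O(1)$. So the truncated solution has the form stated in (2) and satisfies \eqref{point}.

The inverse of the reduced operator has a simple pole at $\eta_n$ with uniformly bounded regular part. Hence the coefficient $W^0$ differs from an exact eigenfunction by an arbitrarily high power of $1/|n|$. The point of $\Sigma$ nearest to $\eta_n+\xi_0$ is $-\eta_{-n}$, at distance $(p+o(1))\ep^2\simeq1/|n|$. So the exact coefficient $W^1$ is unique, and is approximated to arbitrarily high order as well. By the equations, the errors are also negligible in \eqref{point}.
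\end{proof}

\section{Resonant approximate solutions}\label{s:res}
\subsection{Choice of the frequencies}
We fix $k$ so large that Lemma \ref{l:shift} holds and $100N\delta_k<1$. We also require that for all $l,n\ge1$
\begin{equation}\label{k}
\delta_l\ne j\delta_k\quad(2\le j\le8),\qquad(\tilde l+\tilde n,\ \delta_l+\delta_n)\ne6(\tilde k,\delta_k).
\end{equation}
This is possible by \eqref{McM}. Indeed, for large $k$ a failure of the first condition forces $4k-1=j(4l-1)$, hence $j=5$. A failure of the second forces $|l-n|=4\sqrt2\,\tilde k+O(1/k)$. So it suffices to take a large multiple $k$ of $5$ with $\operatorname{dist}(4\sqrt2\,\tilde k,\mathbb Z)>\frac1{10}$.

We also fix a transcendental number $\gamma>1$, close enough to $1$ for Step 3 in the proof of Proposition \ref{p:R}. Given integers $b>a>k$, we put
\[
\xi=(\xi_0,\xi_1,\xi_2)=(-\eta_{-k},\eta_a,\eta_{-b}),\qquad\Delta(\ep)=\xi_0+\xi_1+\xi_2-(a-b)\varpi .
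\]

\begin{lemma}\label{l:nonres}
For every large $a$ there exist an integer $b=\gamma a+O(1)$ and a number $\ep_*\simeq a^{-1/2}$ at which $\Delta$ changes sign, such that the following hold at $\ep=\ep_*$.

{\rm(1)} $q\cdot\xi\notin\Sigma$ for $2\le|q|\le N$.

{\rm(2)} $q\cdot\xi\ne\sigma_l\eta_l+\sigma_n\eta_n$ for $|q|\le3$ and $l,n\notin\{k,-k,a,-b\}$.

{\rm(3)} Uniformly in $a$, the numbers $q\cdot\xi$ with $0<|q|\le3$, $q\ne\pm(1,1,1)$, stay away from $\varpi\mathbb Z$, and the numbers $\xi_1+\xi_2$ and $\xi_0+\xi_1+\xi_2$ stay away from $\Sigma$.
\end{lemma}

\begin{proof}
We choose $b$ so that the two numbers
\begin{equation}\label{b}
(\tilde b^2-\tilde a^2)^{1/2},\qquad2\tilde b\,(\tilde b-\tilde a)^{1/2}(\tilde b+\tilde a)^{-1/2}
\end{equation}
stay away from $\mathbb Z$. Their increments under $b\to b+1$ tend to nonconstant algebraic functions of $\gamma$, hence to irrational limits. So one of any three consecutive values of $b$ will do. By \eqref{dn}, Lemma \ref{l:shift}, and Proposition \ref{p:wkb},
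\[
\Delta=\varpi(d_a+d_{-b}-d_k-d_{-k})=\varpi\mathsf c_1(a^{-1}-b^{-1})-p\ep^2+O(a^{-2}+\ep^3).
\]
This analytic function changes sign at some $\ep_*\simeq a^{-1/2}$. At that point
\begin{equation}\label{qxi}
\frac{q\cdot\xi}\varpi=(2q_0-q_1-q_2)(\tilde k+d_k)+q_1\tilde a-q_2\tilde b+(q_1-q_0)d_a+(q_2-q_0)d_{-b}.
\end{equation}
For $|q|\le3$ this can approach $\mathbb Z$ only if $q_1+q_2=2q_0$ and $q_1\equiv q_2\pmod4$. Modulo $\frac12$, the large points of $\Sigma/\varpi$ tend to $\pm\delta_k$, whereas the two sums in (3), divided by $\varpi$, tend to $-2\delta_k$ and $0$. This proves (3).

Suppose that (1) or (2) fails along a sequence $a\to\infty$. We may assume that $q$ and the signs of the indices are fixed, and that each index is either fixed or tends to infinity. In each relation the terms with a tilde lie in $\frac14\mathbb Z$, and the remaining terms add up to less than $\frac14$. So the two groups balance separately.

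(1) Changing the sign of $q$ if necessary, let $q\cdot\xi=\eta_n$, and put $j=1+2q_0-q_1-q_2$. Then
\[
\tilde n=j\tilde k+q_1\tilde a-q_2\tilde b,\qquad d_n=jd_k+(q_1-q_0)d_a+(q_2-q_0)d_{-b}.
\]
If $n$ is fixed, then $q_1=q_2=0$, $\tilde n=j\tilde k$, and $\delta_{|n|}=|j|\delta_k$. Monotonicity gives $|j|=1$, so $|q|\le1$. If $|n|\to\infty$, then $j=0$ and
\[
(q_1-\gamma q_2)^{-1}=(q_1-q_0)-(q_2-q_0)\gamma^{-1}.
\]
Since $\gamma$ is transcendental, this is an identity of rational functions. It forces $q_1q_2=q_0=0$ and $|q|=1$. Both cases contradict $|q|\ge2$.

(2) Put $j=\sigma_l+\sigma_n+2q_0-q_1-q_2$, so that $|j|\le8$. Then
\begin{equation}\label{sum}
|\tilde l|+|\tilde n|=j\tilde k+q_1\tilde a-q_2\tilde b,\qquad
\sigma_ld_l+\sigma_nd_n=jd_k+(q_1-q_0)d_a+(q_2-q_0)d_{-b}.
\end{equation}
If both indices are fixed, then $q_1=q_2=0$ and $j\in\{2,6\}$. These cases are excluded by convexity and by \eqref{k}, respectively. If only $l$ is fixed, then $\delta_{|l|}=j\delta_k$, which is excluded by $|l|\ne k$ and \eqref{k}.

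If both indices tend to infinity, then $j=0$ and $|l|\simeq|n|\simeq a$. The first relation gives $(q_1,q_2)\in\{(2,0),(1,-1),(0,-2)\}$. We now use Proposition \ref{p:wkb}(1), in which $\mathsf c_2\simeq1/a$.

(i) The case $q=(0,2,0)$. Here $l,n>0$ and $l+n=2a$. Since $l\ne a$, we have $d_l+d_n-2d_a\gtrsim a^{-3}$, which contradicts \eqref{sum}. The case $q=(0,0,-2)$ is the same.

(ii) The case $q=(0,1,-1)$. We may assume $l>0>n$, and $l-n=a+b$. The second relation gives $(l-a)(l-b)=O(1)$, so $(l,n)=(b,-a)$. But
\[
d_b+d_{-b}-d_a-d_{-a}=2\mathsf c_2(\tilde b^{-2}-\tilde a^{-2})+O(a^{-4})\ne0 .
\]

(iii) The case $q_0\ne0$. Since $j=0$, $q$ is one of $(1,2,0)$, $(1,1,-1)$, $(-1,1,-1)$, $(-1,0,-2)$. The second relation reads
\[
|\tilde l|^{-1}+|\tilde n|^{-1}=(q_1-q_0)\tilde a^{-1}-(q_2-q_0)\tilde b^{-1}+O(a^{-3}).
\]
Together with the first, it determines $(|l|-|n|)^2$ up to $O(1)$. For the first two vectors $q$ the value is negative and of size $a^2$. For the last two it is the square of one of the numbers \eqref{b}. All four are impossible.
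\end{proof}

\subsection{Approximate solutions and their rays}
Let $\mathsf R$ be the reflection $x_2\mapsto-x_2$. The equations in the rotating frame are invariant under $\mathsf R$ combined with $t\mapsto-t$, and so is $U_\ep$. For $\ep$ near $\ep_*$ we take nonzero $\Psi_j\in\ker P_\ep(\xi_j)$ with $\bar\Psi_j=\mathsf R\Psi_j$. We construct a Lindstedt series in $A=(A_0,A_1,A_2)\in\mathbb C^3$,
\begin{equation}\label{Lind}
U(\ep,A)=U_\ep+2\operatorname{Re}\sum_jA_j\Psi_j+\sum_{2\le|\mathbf i|+|\mathbf j|\le N}U_{\mathbf{ij}}A^{\mathbf i}\bar A^{\mathbf j},\qquad\dot A_j=i\hat\xi_jA_j .
\end{equation}
Here $U_{\mathbf{ji}}=\bar U_{\mathbf{ij}}=\mathsf RU_{\mathbf{ij}}$, and $\hat\xi_j=\xi_j+O(|A|^2)$ is a real polynomial in $|A_0|^2,|A_1|^2,|A_2|^2$.

With $q=\mathbf i-\mathbf j$, each coefficient has to solve $P_\ep(q\cdot\xi)U_{\mathbf{ij}}=$ known terms. For $|q|\ge2$ the operator is invertible by Lemma \ref{l:nonres}(1). For $|q|=1$ the single solvability condition determines a coefficient of $\hat\xi_j$, because $\Gamma_{\xi_j}(\Psi_j)\ne0$. This coefficient is real by the symmetry. For $q=0$ the right-hand side is even under $\mathsf R$ and the kernel is odd, so there is no obstruction. All coefficients are smooth in $(s,\ep)$. Thus \eqref{Lind} satisfies the boundary conditions exactly, and the equations up to $O(|A|^{N+1})$ in every $C^j$ norm.

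Let $\tau$ be the tension of \eqref{Lind}, and let $c=(\tau/\tau_\ep)^{1/2}$, extended evenly in $r$ as before. The operator $iq\cdot\xi+\partial_r$ with periodic boundary conditions on $[-\ell,\ell]$ is invertible unless $q\cdot\xi\in\varpi\mathbb Z$. By Lemma \ref{l:nonres}(3) there is therefore a real function $\Xi$, equal to $r$ plus a cubic polynomial in $(A,\bar A)$, such that
\begin{equation}\label{NF}
(\partial_t+c\partial_r)\Xi=1+\mathsf q+2\operatorname{Re}\bigl(RA_0A_1A_2e^{i(b-a)\varpi r}\bigr)+O(|A|^4+|\Delta||A|^3).
\end{equation}
Here $\mathsf q$ is a real linear combination of the $|A_j|^2$, $R=R(\ep)$ is a constant, and the remainder can be differentiated in $r$. The coefficients of $\Xi-r$ are smooth on $[-\ell,\ell]$. They and their first derivatives take equal values at $r=\pm\ell$.

\begin{proposition}\label{p:R}
If $a$ is large, then $R(\ep_*)\ne0$.
\end{proposition}

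\begin{proof}
Only the monomials dividing $A_0A_1A_2$ enter into $R$. So we may put $\bar A_j=0$ and $A_j^2=0$, and normalize the $\Psi_j$ as in Section \ref{s:wkb}. If $(u,\tau)$ refers to $B$, the full tangent vector and tension are
\[
u+v_1+v_2+v_{12}-(v_1\cdot v_2)u,\qquad\tau+\nu_1+\nu_2+\nu_{12}.
\]
Here $(v_1,\nu_1)$ and $(v_2,\nu_2)$ are the waves of Proposition \ref{p:wkb}(2) for $n=a$ and $n=-b$, and $v_{12}\perp u$. The subscripts indicate the factors $A_1,A_2$, which carry the time dependence and which we omit. All their frequencies have size $a$, so $z\simeq1+ar$. Recall that $\ep^2\simeq1/a$.

\medskip\noindent
{\bf Step 1.} The interaction. We expand the identities $\ddot u=(\tau u)''$, $\tau''=\tau|u'|^2-|\dot u|^2$, and $(\tau u)'|_{s=1}=e_3$ for the full solution. With $\mathfrak p=v_1\cdot v_2$, the pair $(v_{12},\nu_{12})$ solves \eqref{L} on $B$, where $F$ is the normal part of
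\[
(\nu_1v_2+\nu_2v_1)''+2\dot{\mathfrak p}\dot u-2\tau\mathfrak p'u',
\]
and
\begin{align*}
H&=2(\tau v_1'\cdot v_2'-\dot v_1\cdot\dot v_2)-2\tau''\mathfrak p+2u'\cdot(\nu_1v_2'+\nu_2v_1'),\\
g+hu&=(\tau\mathfrak pu-\nu_1v_2-\nu_2v_1)'|_{s=1}.
\end{align*}
By \eqref{point}, $|F|\lesssim\ep az^{-2}$, so $[F]_*\lesssim1/a$. The boundary condition for $v_j$ gives $|v_j'(1)|\lesssim a^{-3/2}$, so $|g|+|h|\lesssim a^{-3}$. The dot product pairs opposite polarizations. Hence Proposition \ref{p:wkb}(2) yields
\begin{equation}\label{H}
H=\kappa A_0H_0+O(z^{-3}),\qquad H_0=2(\partial_r\Phi_1\,\partial_r\Phi_2+\lambda_a\lambda_{-b}\Phi_1\Phi_2),
\end{equation}
where $\Phi_1=\Phi(\lambda_ar)$, $\Phi_2=\Phi(\lambda_{-b}r)$, and
\[
\kappa=\kappa_a+\kappa_{-b}=\frac{S(1-\gamma^{-1})+o(1)}{2p\lambda_a},\qquad|\kappa|\simeq\frac1a .
\]

Let $\nu^H$ solve the problem for $\nu$ in \eqref{L} with $v=0$ and data $(H,h)$. A source of size $z^{-3}$ contributes $O(a^{-2}z^{-1})$ to $\nu'$ and to $\nu/s$. In particular $|(\nu^H)'|\lesssim a^{-1}z^{-1}$ and $|\nu^H(1)|\lesssim a^{-2}$. We apply Lemma \ref{l:spec}(2) on $B$ to $(v_{12},\nu_{12}-\nu^H)$, which is allowed by Lemma \ref{l:nonres}(3). This gives $[v_{12}]\lesssim1/a$ and $|(\nu_{12}-\nu^H)'|\lesssim a^{-5/2}z^{-1/2}$.

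Put $\mathsf s=r^2/4$, and let $\nu^0$ solve $\partial_{\mathsf s}^2\nu^0=H_0$ with $\nu^0|_{r=0}=0$ and $\partial_{\mathsf s}\nu^0|_{r=\ell}=0$. Since $ds/d\mathsf s=1+O(\ep^2)$ and $|u'|^2=O(\ep^2)$, we conclude that
\begin{equation}\label{nu12}
\nu_{12}/\tau_\ep=\kappa A_0\,\nu^0/\mathsf s+O(a^{-3}\log a)\quad\text{in }L^1(dr).
\end{equation}

\noindent
{\bf Step 2.} The normal form. For $\emptyset\ne I\subset\{0,1,2\}$, let $c_I$ and $\Xi_I$ be the coefficients of $\prod_{j\in I}A_j$ in $c$ and $\Xi$, and let $\xi_I=\sum_{j\in I}\xi_j$. Then \eqref{NF} says that
\begin{equation}\label{hom}
(i\xi_I+\partial_r)\Xi_I=-c_I-\sum_{\emptyset\ne I'\subsetneq I}c_{I'}\,\partial_r\Xi_{I\setminus I'},
\end{equation}
with the additional term $Re^{i(b-a)\varpi r}$ on the right if $I=\{0,1,2\}$. For the other sets $I$, if $\mathcal G_I$ denotes the right-hand side, Lemma \ref{l:nonres}(3) gives $|\partial_r\Xi_I|\lesssim|\mathcal G_I|+a\|\mathcal G_I\|_{L^1(dr)}$.

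We have $c_0,\partial_r\Xi_0=O(1/a)$. By \eqref{point}, the coefficients $c_1,c_2,c_{01},c_{02}$ are $O(a^{-3/2}z^{-1/2})$, hence $O(a^{-2})$ in $L^1(dr)$. It follows that $\partial_r\Xi_I=O(1/a)$ for these four sets. By \eqref{nu12}, in $L^1(dr)$,
\[
c_{12}=O(a^{-3}\log a),\qquad c_{012}=\kappa\nu^0/(2\mathsf s)+O(a^{-3}\log a),
\]
and therefore $\partial_r\Xi_{12}=O(a^{-2}\log a)$. So for $I=\{0,1,2\}$ the sum in \eqref{hom} is $O(a^{-3}\log a)$ in $L^1(dr)$. The solvability condition becomes
\begin{equation}\label{R}
R=\frac\kappa{2\ell}\int_0^\ell\frac{\nu^0}{\mathsf s}\cos((b-a)\varpi r)\,dr+O(a^{-3}\log a).
\end{equation}

\noindent
{\bf Step 3.} The integral. Bessel's equation gives $H_0=\partial_{\mathsf s}^2(\mathsf s\Phi_1\Phi_2)+(\lambda_a+\lambda_{-b})^2\Phi_1\Phi_2$. Put $\rho=\lambda_ar$ and $\gamma_a=|\lambda_{-b}|/\lambda_a$, so that $\gamma_a\to\gamma$. Then
\[
\frac{\nu^0}{\mathsf s}=\Phi(\rho)\Phi(\gamma_a\rho)-\frac{(\gamma_a-1)^2}2\int_0^\infty\min\Bigl(1,\frac{\sigma^2}{\rho^2}\Bigr)\Phi(\sigma)\Phi(\gamma_a\sigma)\,\sigma\,d\sigma+\text{const}.
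\]
The constant does not contribute to \eqref{R}. Up to $O(\sigma^{-4})$, the product $\Phi(\sigma)\Phi(\gamma_a\sigma)$ is $\sigma^{-3}$ times trigonometric functions with frequencies $\gamma_a\pm1$. Hence the last integral is at most $C(1+\rho)^{-2}((\gamma_a-1)^{-1}+\log(2+\rho))$, with an absolute constant $C$. Consequently, $\lambda_a$ times the integral in \eqref{R} equals
\[
\int_0^\infty\Phi(\rho)\Phi(\gamma\rho)\cos((\gamma-1)\rho)\,d\rho+O(\gamma-1)+o(1).
\]
For $\gamma$ close to $1$ and large $a$, this exceeds $\frac12\int_0^\infty\Phi^2$. Thus $|R|\simeq a^{-2}$.
\end{proof}

We now fix a large $a$, and with it $b$ and $\ep_*$. We take $A_j(0)=\mu$ for $j=0,1,2$, with $\mu>0$ small. Since $\Delta$ changes sign at $\ep_*$, we can choose $\ep=\ep(\mu)\to\ep_*$ so that
\[
\hat\xi_0+\hat\xi_1+\hat\xi_2=(a-b)\varpi(1+\mathsf q).
\]
Then $\Delta=O(\mu^2)$. We denote the resulting approximate solution \eqref{Lind} by $U^\mu=(x^\mu,\tau)$. From now on $u=(x^\mu)'$, $P$ is the operator \eqref{P} for $U^\mu$, and we work in the frame rotating with $\Omega=\Omega(\ep(\mu))$. All constants are independent of $\mu$ and $t$.

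\begin{lemma}\label{l:escape}
There is a smooth real function $\mathsf A(t,r)$ on $\mathbb R\times[-\ell,\ell]$, uniformly bounded together with its derivatives, such that $\mathsf A(t,\ell)=\mathsf A(t,-\ell)$ and
\[
(\partial_t+c\partial_r+\dot c/c)\mathsf A\ge C^{-1}\mu^3 .
\]
\end{lemma}

\begin{proof}
Put $\phi=(b-a)\varpi(\Xi-(1+\mathsf q)t)+\phi_0$. By \eqref{NF} and Proposition \ref{p:R}, for a suitable constant $\phi_0$ we have $(\partial_t+c\partial_r)\phi=\varkappa\mu^3\sin\phi+O(\mu^4)$, with $\varkappa=2(b-a)\varpi|R|\gtrsim1$. Take $\mathsf A=-\cos\phi/(c\,\phi_r)$. A direct computation shows that the left-hand side in the lemma equals $\varkappa\mu^3/(c\,\phi_r)+O(\mu^4)$.
\end{proof}

\section{Energy estimates for the linearized system}\label{s:en}
In this section and the next, $W=(y,\nu)$ is real and $PW=F=(F_1,F_2)$. We assume that $W$ has the regularity of the solutions in Section \ref{s:main}, which justifies the computations below. We put
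\begin{align*}
E&=\|\dot y\|+\|y\|_{X^1},\qquad\tilde E=E+|y'(1)|+\|s^{1/4}\nu'\|,\\
\mathcal F&=\|F_1\|+\|s^{1/4}F_2\|+\|s^{5/4}F_2'\|+\|s^{3/4}\dot F_2\|+\|s^{3/4}\ddot F_2\|_{L^1}.
\end{align*}
Since $\nu(0)=0$, the Hardy and Cauchy--Schwarz inequalities give $\|s^{-3/4}\nu\|+\|s^{-1/4}\nu\|_{L^\infty}\lesssim\|s^{1/4}\nu'\|$.

\begin{lemma}\label{l:local}
Let $I$ be a time interval and $t_0\in I$.

{\rm(1)} If $|I|\le2$, then $\sup_IE+\|\tilde E\|_{L^2(I)}\lesssim E(t_0)+\sup_I\mathcal F$.

{\rm(2)} If $|I|\le4\mu^{-1/4}$, then $\sup_IE\lesssim\mu^{-1/4}E(t_0)+\mu^{-1/2}\sup_I\mathcal F$.
\end{lemma}

\begin{proof}
We first estimate $\nu$. Put $\mathsf n=\tau y'+\nu u$, so that $\mathsf n'=D^2y-F_1$. Differentiating $u\cdot y'=F_2$ twice in time, we get
\[
(u\cdot D^2y)'=u'\cdot(\mathsf n'+F_1)+\ddot F_2-2Du\cdot Dy'-D^2u\cdot y' .
\]
We integrate over $[s,1]$, using $D^2y|_{s=1}=0$, and integrate by parts in the terms containing $\mathsf n'$ and $Dy'$. We use $\|s^{1/4}\int_s^1\psi\|\le\|s^{3/4}\psi\|_{L^1}$ and the identity
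\[
(|u|^2\nu+\tau F_2)'=u'\cdot\mathsf n+u\cdot D^2y-u\cdot F_1 .
\]
The terms with $\nu$ on the right carry a factor $u'$ or $u''$, which is $O(\ep)$, and are absorbed. We obtain
\begin{equation}\label{tens}
\|s^{1/4}\nu'\|+\|s^{1/4}u\cdot D^2y\|\lesssim E+|y'(1)|+\mathcal F .
\end{equation}

Next put $\mathfrak e=\frac12(|Dy|^2+\tau|y'|^2)$ and $\mathfrak m=Dy\cdot y'$. Let $\mathfrak a,\mathfrak b,\mathfrak d$ be smooth functions with $\mathfrak b|_{s=0}=0$. We multiply the equation by $\mathfrak aDy+\mathfrak by'$ and by $\mathfrak dy$, and use $u\cdot Dy'=\dot F_2-Du\cdot y'$. This gives
\begin{align}
\frac d{dt}\int(\mathfrak{ae}+\mathfrak{bm})
={}&\tfrac12\mathfrak b\tau|y'|^2\big|_{s=1}+\int\Bigl\{(\dot{\mathfrak a}-\mathfrak b')\mathfrak e+(\dot{\mathfrak b}-\tau\mathfrak a')\mathfrak m+\tfrac12(\mathfrak a\dot\tau+\mathfrak b\tau')|y'|^2\Bigr\}\label{mult}\\
&+\int\nu\bigl\{(\mathfrak aDu+\mathfrak bu')\cdot y'-\mathfrak a'u\cdot Dy\bigr\}+O(\tilde E\mathcal F),\notag\\
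\frac d{dt}\int\mathfrak d\,y\cdot Dy={}&\int\mathfrak d(|Dy|^2-\tau|y'|^2)+O\bigl(\tilde E(\|y\|+\mathcal F)\bigr).\label{equi}
\end{align}
The integrals on the right of \eqref{mult} are $O(E\tilde E)$. We take $\mathfrak a=1$, with $\mathfrak b=-s/2$ for $t>t_0$ and $\mathfrak b=s/2$ for $t<t_0$. The boundary term then has the favorable sign and controls $|y'(1)|^2$. So (1) follows from \eqref{tens} and Gronwall's inequality.

For (2) we use $E_\Omega=\frac12\int(|\dot y|^2+\tau|y'|^2-\Omega^2|\J y|^2)$. It satisfies
\[
\dot E_\Omega=\int\bigl(\tfrac12\dot\tau|y'|^2+\nu\dot u\cdot y'-\nu\dot F_2+F_1\cdot\dot y\bigr)=O(\mu\tilde E^2+\tilde E\mathcal F).
\]
For $\ep=\mu=0$ the vertical part of $E_\Omega$ is coercive. Its horizontal part is $\sum_{n\ne0}\omega_n(\omega_n-\omega_k)|y_n|^2$ in terms of the amplitudes $y_n$ of the modes $\phi_ne^{i\omega_nt}$, so only the modes $1\le n\le k$ fail to be controlled. Let $\mathsf m$ be the vector of the pairings $\mathfrak w(\Psi,W)$, where $\Psi$ runs over the following solutions of $P_\ep\Psi=0$: the eigensolutions with frequencies $\eta_n$, $1\le n<k$, and
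\[
\ep^{-1}(\J x_\ep,0),\qquad\partial_\ep U_\ep+(t-t_0)\,\partial_\ep\Omega\,(\J x_\ep,0).
\]
Let $\mathsf m^\circ$ be $\mathsf m$ with $\ep(t-t_0)\partial_\ep\Omega$ times the next to last component subtracted from the last. As $\ep\to0$, the components of $\mathsf m^\circ$ tend to functionals which determine $y_1,\dots,y_k$. By continuity, $E^2\lesssim E_\Omega+C|\mathsf m^\circ|^2$. By \eqref{Green}, the bound $P-P_\ep=O(\mu)$, and (1),
\[
|\mathsf m^\circ|\lesssim\mu^{-1/4}E(t_0)+\mu^{-1/2}\sup_I(\mu E+\mathcal F).
\]
Integrating $\dot E_\Omega$ and absorbing the small multiples of $\sup_IE^2$, we obtain (2).
\end{proof}

The next lemma expresses the instability mechanism.

\begin{lemma}\label{l:vir}
There is a real functional $V(t)$ with $|V|\lesssim E^2$ such that, for $I=[t,t+1]$ and $\bar E=\sup_I(E+\mathcal F)$,
\[
V(t+1)-V(t)\ge C^{-1}\mu^3\int_IE^2dt-C\bar E^{3/2}\|y\|_{L^2(I;L^2)}^{1/2}-C\bar E\sup_I\mathcal F .
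\]
\end{lemma}

\begin{proof}
Define $\mathfrak a,\mathfrak b$ by $\mathfrak a\mp\mathfrak b/\sqrt\tau=\mathsf A(t,\pm r)$. Then $\mathfrak a$ and $\mathfrak b/s$ are smooth in $s$, and $\mathfrak b|_{s=1}=0$. We put
\[
\mathfrak d=\frac{\mathfrak a\dot\tau+\mathfrak b\tau'}{4\tau},\qquad V=\int(\mathfrak{ae}+\mathfrak{bm}+\mathfrak d\,y\cdot Dy).
\]
In the sum of \eqref{mult} and \eqref{equi}, the terms quadratic in $(Dy,y')$ are
\[
\sum_\pm\int\bigl((\partial_t+c\partial_r+\dot c/c)\mathsf A\bigr)(t,\pm r)\ \tfrac14|Dy\mp\sqrt\tau y'|^2 .
\]
By Lemma \ref{l:escape} this is at least $C^{-1}\mu^3E^2$.

It remains to bound the second line of \eqref{mult}. After integration by parts, its first term is $O(\tilde E\|s^{-1/4}y\|)$, and $\|s^{-1/4}y\|^2\le4\|y\|\|s^{1/2}y'\|$. In its second term we write $u\cdot Dy=\partial_t(u\cdot y)-Du\cdot y$. By \eqref{tens} and Lemma \ref{l:local}(1), $s^{1/4}\partial_t^2(u\cdot y)$ is $O(\bar E)$ in $L^2(I;L^2)$. Interpolation in time then bounds $s^{1/4}\partial_t(u\cdot y)$ by $C\bar E^{1/2}\|y\|_{L^2(I;L^2)}^{1/2}$ in that space. The lemma follows.
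\end{proof}

\section{Estimate for the wave action}\label{s:act}
In this section $\Sigma$ and $\xi$ are evaluated at $\ep_*$. To the points $\pm\eta_n$ with $n\notin\{k,-k,a,-b\}$ we assign the signature $\pm\sigma_n$. To the remaining points $0,\pm\xi_j$ of $\Sigma$ we assign the signature $0$. By Lemma \ref{l:nonres}(1) and (2),
\begin{equation}\label{sig}
\text{points of $\Sigma$ which differ by $q\cdot\xi$ with $|q|\le3$ have the same signature.}
\end{equation}
We can therefore choose a smooth odd real function $\chi$ with the following properties. It equals $\operatorname{sgn}\eta$ for large $|\eta|$. Near $\eta+q\cdot\xi$, for $\eta\in\Sigma$ and $|q|\le1$, it is constant and equal to the signature of $\eta$. Let $\mathcal H$ be the Fourier multiplier in time with symbol $-i\chi(\eta)$. It is a real operator.

We assume here that $W$ has compact support in time. For $t_0\in\mathbb R$ we put
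\[
w(t)=\bigl(1+\mu^{1/4}(t-t_0)^2\bigr)^{-50N},\qquad\|W\|_{w,\mathcal X}=\|wW\|_{L^2(\mathbb R;\mathcal X)},
\]
and similarly for other spaces. We define
\[
\mathcal N(t_0)=\int_{\mathbb R}w^2\,\mathfrak w(W,\mathcal HW)\,dt,\qquad Y(t_0)=\|wy\|_{H^{1/2}(\mathbb R;L^2)},
\]
and $Z(t_0)=\|F\|_{w,\mathcal X^*}+\mu^N\|W\|_{w,\mathcal X}$. Let $\mathcal Y\subset\mathcal X$ be the Hilbert space with norm equivalent to $\|y\|_{X^1}+\|s^{-3/4}\nu\|$.

The modes of signature $0$ are handled separately. Together with rotations about the vertical axis, \eqref{Lind} defines a family of approximate solutions with eight real parameters, namely $\ep$, the angle, and $A$. Time translation acts on the parameters by a flow, whose differential and its inverse are $O(1+|t|)$. Let $\mathsf l(t)\in\mathbb R^8$ be the $\mathfrak w$-pairings of $W(t)$ with the derivatives of the Cauchy data with respect to the parameters, taken at $U^\mu(t)$. Then
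\begin{equation}\label{lform}
\mathsf l=\partial_t(\psi,y)+(\psi^\flat,y),
\end{equation}
where $\psi,\psi^\flat$ are smooth and independent of $t$ up to $O(\mu)$.

The derivatives $\Psi$ of the family with respect to the initial parameters satisfy $\Psi=O(1+|t|)$ and $P\Psi=O((1+|t|)\mu^N)$. We apply \eqref{Green} to them. To bound $\mathsf l(0)$ we average over $|t|\le1$ against a bump function and use \eqref{lform}. For $|t|\le T$ with $T\ge1$ this gives
\begin{equation}\label{l}
|\mathsf l(t)|\lesssim T\,Y(0)+T^3\sup_{|t'|\le\max(|t|,1)}\bigl(\|F(t')\|_{\mathcal X^*}+\mu^N\|W(t')\|_{\mathcal X}\bigr).
\end{equation}

\begin{proposition}\label{p:act}
For small $\mu$ and all $t_0$ we have $|\mathcal N|\lesssim Y^2$ and
\begin{align}
Y^2&\lesssim|\mathcal N|+\|w\mathsf l\|_{L^2(\mathbb R)}^2+Z^2,\label{coer}\\
|d\mathcal N/dt_0|&\lesssim\mu^4Y^2+ZY+Z^2+\|W\|_{w,\mathcal Y}\|F\|_{w,\mathcal Y^*}.\label{flux}
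\end{align}
\end{proposition}

\begin{proof}
All multipliers below have smooth symbols which are constant near $\pm\infty$. Their kernels decay rapidly, so they are uniformly bounded in the weighted norms. Each derivative of $w$ gains a factor $\mu^{1/8}$. Hence, if the frequency supports of two functions are a fixed distance apart, their pairing against $w^2$ is $O(\mu^{2N})$ times the product of their weighted norms.

\medskip\noindent
{\bf Step 1.} Bounded frequencies. We write $P=P_\ep+Q$, where $Q=\sum_{|q|\le N}e^{iq\cdot\hat\xi t}Q_q$. The operators $Q_q:\mathcal X\to\mathcal X^*$ contain no time derivatives and are $O(\mu^{\max(|q|,1)})$.

Let $\iota>0$ be a small constant. Let $\varsigma\ge0$ be smooth, positive on $\Sigma$, and supported in the $\iota$-neighborhood of $\Sigma$. Put $\Pi W=(y,0)$. For real $\eta$ the operator $P_{\ep_*}(\eta)+i\varsigma(\eta)\Pi$ is injective, as we see by taking the imaginary part of its quadratic form. It is therefore invertible. On bounded sets of $\eta$ the same holds for $\ep$ near $\ep_*$. If $\mathsf K$ denotes the multiplier given by the inverse, then on any bounded range of frequencies
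\[
W=\mathsf K(F-QW+i\varsigma\Pi W).
\]
We iterate this identity $N$ times. For any fixed cut-off $\chi_1\in C_0^\infty(\mathbb R)$, regarded as a multiplier, we obtain a finite sum
\begin{equation}\label{low}
\chi_1W=\sum_q\mu^{|q|}W_q+O(Z),\qquad\|W_q\|_{w,\mathcal X}\lesssim Y,
\end{equation}
where the frequencies of $W_q$ lie within $2\iota$ of $\Sigma+q\cdot\xi$.

\medskip\noindent
{\bf Step 2.} Proof of \eqref{flux}. By \eqref{Green},
\[
\frac{d\mathcal N}{dt_0}=\int_{\mathbb R}w^2\bigl(\av{W,[Q,\mathcal H]W}+\av{W,\mathcal HF}-\av{F,\mathcal HW}\bigr)dt .
\]
The terms with $F$ give the last term of \eqref{flux}. The part of the commutator containing $Q_q$ carries the multiplier $\chi(\eta+q\cdot\hat\xi)-\chi(\eta)$, which has compact support. So, at a cost $O(ZY+Z^2)$, we may replace both factors $W$ by the sum in \eqref{low}.

The term formed with $W_{q'}$, $Q_q$, and $W_{q''}$ is $O(\mu^{|q|+|q'|+|q''|}Y^2)$. It suffices to consider $|q|+|q'|+|q''|\le3$. We split $W_{q'}$ and $W_{q''}$ according to the finitely many relevant points $\eta',\eta''\in\Sigma$. If $\iota$ is small, the frequency supports are separated unless
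\[
\eta'+q'\cdot\xi=\eta''+(q''+q)\cdot\xi .
\]
In that case $\eta'$ and $\eta''$ have the same signature, by \eqref{sig}. Each of the points $\eta'+q'\cdot\xi$ and $\eta''+q''\cdot\xi$ is at most one step $\pm\xi_j$ away from $\eta'$ or from $\eta''$. So $\chi$ takes the same constant value near both points, and the term vanishes. This proves \eqref{flux}.

\medskip\noindent
{\bf Step 3.} Proof of \eqref{coer}. Let $\hat W$ be the unitary Fourier transform of $wW$ in time. We integrate by parts and commute $w$ with $D\mathcal H$, whose symbol is $\chi(\eta)(\eta-i\Omega\J)$. This gives
\[
\mathcal N=2\int_{\mathbb R}\chi(\eta)\,\Gamma_\eta(\hat W(\eta))\,d\eta+O(\mu^{1/8}Y^2).
\]
In particular $|\mathcal N|\lesssim Y^2$. For $|\eta|\ge\eta_\infty$, with a large constant $\eta_\infty$, the integrand is comparable to $|\eta|\|\hat y\|^2$.

Let $\mathsf l_\eta$ be the functional \eqref{lform} for $\mu=0$, with $\partial_t$ replaced by $i\eta$. At points of $\Sigma$ with nonzero signature, $\chi\Gamma_\eta$ is positive on the kernel by Lemma \ref{l:spec}(1). At points with signature $0$, the functional $\mathsf l_\eta$ does not vanish on the kernel. Indeed, at $\pm\xi_j$ this follows from $\Gamma_{\xi_j}(\Psi_j)\ne0$. At $0$ it follows because the pairing of the $\ep$-derivative with $(\J x_\ep,0)$ is $-\partial_\ep(\Omega\|\J x_\ep\|^2)\ne0$. The Fredholm property and compactness of $[-\eta_\infty,\eta_\infty]$ now give
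\[
\|\hat W\|_{\mathcal X}^2\lesssim\chi(\eta)\Gamma_\eta(\hat W)+C\|P_\ep(\eta)\hat W\|_{\mathcal X^*}^2+C|\mathsf l_\eta\hat W|^2\qquad(|\eta|\le\eta_\infty).
\]
We have $P_\ep(wW)=wF-wQW+(2D(\dot wy)-\ddot wy,0)$. By \eqref{low}, its Fourier transform on $|\eta|\le\eta_\infty$ is $O(\mu^{1/8}Y+Z)$ in $L^2$. By \eqref{lform}, $\mathsf l_\eta\hat W$ differs there from the Fourier transform of $w\mathsf l$ by $o(1)Y$ as $\mu\to0$. Integrating in $\eta$ we obtain \eqref{coer}.
\end{proof}

\section{Proof of the instability}\label{s:proof}
We prove Theorem \ref{th:rot} for the number $\ep_*$ fixed above, which is arbitrarily small when $a$ is large. Suppose that the assertion fails for some $\delta$ and $K$. Then every solution with admissible data in the $\delta$-neighborhood of the rotating state satisfies
\begin{equation}\label{hyp}
\|(x(t),\dot x(t))\|_4\le K
\end{equation}
for as long as it exists in positive time. Time reversal combined with $\mathsf R$ preserves this neighborhood, so \eqref{hyp} holds in negative time as well. Constants may now depend on $K$. We put
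\[
\alpha=\mu^{N/4},\qquad T=\mu^{-7/2},
\]
and write such a solution in the rotating frame as $U^\mu+W$. Then $PW=F$ with
\[
F_1=(\nu y')'+O(\mu^N),\qquad F_2=-\tfrac12|y'|^2+O(\mu^N),
\]
where the remainders are smooth.

\subsection{Nonlinear terms and long time bounds}
\begin{lemma}\label{l:nl}
As long as $E\le\alpha^{1/2}$, the estimates \eqref{known} hold, and
\[
\mathcal F\lesssim E^{9/8}+\mu^N,\qquad\|F\|_{\mathcal X^*}\lesssim E^{4/3}+\mu^N,\qquad\|F\|_{\mathcal Y^*}\lesssim E^{3/2}+\mu^N .
\]
\end{lemma}

\begin{proof}
We may replace $E$ by $E+\mu^N$. Interpolation with \eqref{hyp} gives
\[
\|y\|_{X^j}+\|\dot y\|_{X^{j-1}}\lesssim E^{(4-j)/3}\qquad(1\le j\le4).
\]
By \cite[Section 4]{IT1}, $\|y'\|_{X^j}\lesssim\|y\|_{X^{j+2}}$ and $\|s^{1/2}y'\|_{L^\infty}\lesssim\|y\|_{X^2}\lesssim E^{2/3}$. In particular $|y'(1)|$ is small, so \eqref{known} applies. H\"older's inequality, and Ladyzhenskaya's inequality on the disc, give
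\[
\|s^{1/4}y'\|\lesssim E^{5/6},\qquad\|s^{1/4}\dot y'\|+\|s^{3/4}y''\|\lesssim E^{1/2},\qquad\|y'\|_{L^4}^2\lesssim E,
\]
and $\|Dy'\|_{L^1}\lesssim\|s^{2/5}Dy'\|\lesssim E^{3/5}$. Subtracting the problems \eqref{BVP} for the two tensions, we get
\[
-\nu''+|u'|^2\nu=(2Du+Dy')\cdot Dy'-(\tau+\nu)(2u'+y'')\cdot y''+O(\mu^N)
\]
and $\nu'(1)=e_3\cdot y'(1)+O(\mu^N)$. Since $|\tau+\nu|\lesssim s$, the right-hand side is $O(E^{3/5})$ in $L^1$. Hence $\|\nu'\|_{L^\infty}\lesssim E^{3/5}$. The equation then gives $\|\ddot y\|\lesssim E^{3/5}$, and interpolation with \eqref{known} gives $\|\ddot y\|_{X^1}\lesssim E^{3/10}$.

Up to $O(\mu^N)$, we conclude that
\begin{gather*}
\|F_1\|\lesssim E^{3/5+2/3},\qquad\|s^{-1/2}\nu y'\|\lesssim E^{8/5},\qquad
\|s^{j/4}F_2\|\lesssim E^{1+j/6}\quad(0\le j\le3),\\
\|s^{5/4}F_2'\|+\|s^{3/4}\dot F_2\|\lesssim E^{2/3+1/2},\qquad
\|s^{3/4}\ddot F_2\|_{L^1}\lesssim E^{1/2+2/3}+E^{5/6+3/10}.
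\end{gather*}
These bounds imply the lemma.
\end{proof}

On intervals where $E\le\alpha^{1/2}$, Lemmas \ref{l:local} and \ref{l:nl} give
\begin{align}
\sup_IE+\|\tilde E\|_{L^2(I)}&\lesssim\inf_IE+\mu^N&&(|I|\le2),\label{unit}\\
\sup_IE&\lesssim\mu^{-1/4}\inf_IE+\mu^{N-1}&&(|I|\le4\mu^{-1/4}).\label{short}
\end{align}

\begin{proposition}\label{p:long}
If $\mu$ is small and $E(0)\le2\alpha$, then the solution exists on $[-T,T]$ and satisfies $E\le\alpha^{1/2}$ there. If in addition
\begin{equation}\label{high}
\|y\|_{L^2(I_0;L^2)}\le\mu^{48}\alpha,\qquad I_0=[-\mu^{-1/4},\mu^{-1/4}],
\end{equation}
then $\|y\|_{L^2(I;L^2)}\le\mu^{12}\alpha$ for every unit interval $I\subset[-T/2,T/2]$.
\end{proposition}

\begin{proof}
Let $T_*\le T$ be maximal such that the solution exists and $E\le\alpha^{1/2}$ for $|t|<T_*$. By \eqref{hyp}, \eqref{known}, and the local theory, the solution extends beyond $\pm T_*$. By \eqref{short}, $T_*>2\mu^{-1/4}$ and $E\lesssim\mu^{-1/4}\alpha$ on $I_0$.

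We multiply $W$ by a cut-off which equals $1$ for $|t|\le T_*-1$ and vanishes for $|t|\ge T_*$. We apply Section \ref{s:act} with $|t_0|\le T_*-\mu^{-1/4}$. For such $t_0$ we have $w\lesssim\mu^{12N}$ on $|t|\ge T_*-1$, so the cut-off contributes only $O(\mu^N)$ to all quantities. Put
\[
Y_*=\sup_{|t_0|\le T_*-\mu^{-1/4}}Y(t_0),\qquad E_*=\sup_{|t|\le T_*}E(t).
\]
We integrate \eqref{flux} from $0$ to $t_0$, and use \eqref{coer}, \eqref{l}, \eqref{unit}, and Lemma \ref{l:nl}. Since $\mu^4T=\mu^{1/2}$, the term $\mu^4TY_*^2$ is absorbed. We obtain
\begin{equation}\label{Y}
Y_*^2\lesssim\mu^{-22}\bigl(Y(0)^2+E_*^{5/2}+\mu^N\bigr).
\end{equation}

We next bound $E_*$ by $Y_*$. Let $I=[t_0-1,t_0+1]$. By \eqref{known}, $y$ is bounded in $H^4(I;L^2)$. Interpolation with $H^{1/2}(I;L^2)$ gives $\|y\|_{H^1(I;L^2)}\lesssim Y_*^{6/7}$. We integrate \eqref{equi} over $I$, with $\mathfrak d$ a bump function of $t$, and use \eqref{unit} and Lemma \ref{l:nl} to absorb the errors. This yields $E(t_0)\lesssim Y_*^{6/7}+\mu^N$. By \eqref{short},
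\begin{equation}\label{EY}
E_*\lesssim\mu^{-1/4}Y_*^{6/7}+\mu^{N-1}.
\end{equation}
Therefore $E_*^{5/2}\le\alpha^{1/12}E_*^{7/3}\lesssim\alpha^{1/12}\mu^{-1}(Y_*^2+\mu^N)$. This term is absorbed in \eqref{Y}, and we get
\[
Y_*\lesssim\mu^{-11}(Y(0)+\alpha^2).
\]
For $t_0=0$ we have $Y(0)\le\|wy\|_{H^1(\mathbb R;L^2)}\le\mu^{-1}\alpha$. So \eqref{EY} gives $E_*\le\frac12\alpha^{1/2}$, and $T_*=T$ by continuity. Under \eqref{high}, interpolation improves the initial bound to $Y(0)^2\lesssim\mu^{47}\alpha^2$. This gives the last assertion.
\end{proof}

\subsection{Choice of the initial data}
\begin{lemma}\label{l:data}
For small $\mu$ there exist admissible data of order $m$, in the $\delta$-neighborhood of the rotating state, for which $\alpha/2\le E(0)\le2\alpha$ and \eqref{high} holds.
\end{lemma}

\begin{proof}
Near the rest state, data which satisfy the two constraints and vanish at $s=1$ are parametrized by the horizontal parts $\mathsf w=(\mathsf w_0,\mathsf w_1)\in C^{2m}$ of $(x_0^{{\rm in}\,\prime},x_1^{{\rm in}\,\prime})$. Let $\mathcal C(\mathsf w)$ collect the horizontal parts of $\partial_t^jx(1,0)$ for $2\le j\le m-1$. This is a smooth map with values in a finite dimensional space.

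The equation $\mathcal C=0$ implies all the compatibility conditions. Indeed, the Taylor series in $t$ of $|x'|^2-1$ vanishes, because this function solves a homogeneous linear wave equation \cite[Section 5.2]{IT1}. So $x'\cdot\ddot x=0$ holds formally on $s=1$, by \eqref{BVP}, and the vertical parts vanish inductively.

At $\mathsf w=0$ the differential of $\mathcal C$ consists of the values at $s=1$ of powers of $L$ applied to the horizontal displacement and velocity. It is onto, already on a fixed space of polynomials. The same holds at the point $\mathsf w^\mu$ given by the data of $U^\mu$, since $\ep_*$ is small. Moreover $\mathcal C(\mathsf w^\mu)=O(\mu^N)$. By the implicit function theorem, each small polynomial $\mathsf v\in\ker d\mathcal C(\mathsf w^\mu)$ yields admissible data
\[
\mathsf w^\mu+\mathsf v+O(\mu^N+\|\mathsf v\|_{C^{2m}}^2),
\]
with a polynomial correction. We denote the corresponding $W$ by $W[\mathsf v]$.

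Let $\mathcal P$ be the space of those $\mathsf v=(0,\mathsf v_1)$ in this kernel whose degree is at most $\mu^{-101}$. Then $\dim\mathcal P\simeq\mu^{-101}$. Let $|\mathsf v|$ be the $L^2$ norm of the corresponding increment of the initial velocity. By Markov's inequality, $\|\mathsf v\|_{C^{2m}}\le\mu^{-500m}|\mathsf v|$. For $|\mathsf v|=\alpha=\mu^{2500m}$ the data therefore tend to those of the rotating state as $\mu\to0$, and $E(0)=\alpha(1+o(1))$. So the first part of Proposition \ref{p:long} applies to them.

Take an orthogonal basis $\mathsf v^i$ of $\mathcal P$ with $|\mathsf v^i|=\alpha$. For real coefficients with $\sum_i\theta_i^2=1$, we compare
\[
W=W\Bigl[\sum_i\theta_i\mathsf v^i\Bigr]\qquad\text{and}\qquad W^\sharp=(y^\sharp,\nu^\sharp)=\sum_i\theta_iW[\mathsf v^i].
\]
Their difference has $E(0)\lesssim\mu^{-101-1000m}\alpha^2$. By \eqref{short} and Lemma \ref{l:nl}, it has $\mathcal F\lesssim\mu^{-102}\alpha^{9/8}$ on $I_0$. By Lemma \ref{l:local}(2), it therefore satisfies $E\le\mu^{50}\alpha$ on $I_0$. In particular $W^\sharp$ satisfies $E\lesssim\mu^{-1/4}\alpha$ on $I_0$.

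We divide $I_0\times(0,1)$ into rectangles with sides comparable to $\mu^{50}$ in the variables $(t,\sqrt s)$. There are $O(\mu^{-100-1/4})$ of them, far fewer than $\dim\mathcal P$. So we can choose $(\theta_i)$ such that $y^\sharp$ has mean zero on every rectangle. Poincar\'e's inequality then gives $\|y^\sharp\|_{L^2(I_0;L^2)}\lesssim\mu^{49}\alpha$. Thus $W$ satisfies \eqref{high}.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:rot}}
Consider the solution with the data of Lemma \ref{l:data}. Let $I=[t,t+1]\subset[-T/2,T/2]$, and suppose that $E\ge\mu^2\alpha$ at some point of $I$. By \eqref{unit}, the values of $E$ on $I$ are comparable. By Proposition \ref{p:long} and Lemma \ref{l:nl}, we have $\|y\|_{L^2(I;L^2)}\le\mu^{10}\sup_IE$ and $\sup_I\mathcal F\le\mu^5\sup_IE$. Lemma \ref{l:vir} therefore gives
\begin{equation}\label{grow}
V(t+1)-V(t)\ge C^{-1}\mu^3\sup_IE^2 .
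\end{equation}

Assume first that $V(0)\ge0$. Since $E(0)\ge\alpha/2$, \eqref{grow} gives $V(1)\gtrsim\mu^3\alpha^2$. Recall that $|V|\lesssim E^2$. So $V(n)\ge V(1)$ implies $E(n)\ge\mu^2\alpha$, and then \eqref{grow} gives $V(n+1)\ge(1+C^{-1}\mu^3)V(n)$. By induction up to $n=\lfloor T/2\rfloor$,
\[
\alpha\ge E(n)^2\gtrsim\mu^3\alpha^2\exp(C^{-1}\mu^{-1/2}).
\]
Since $\alpha$ is a fixed power of $\mu$, this is impossible for small $\mu$. If $V(0)<0$, we apply the same argument to $-V(-n)$.

This contradiction proves Theorem \ref{th:rot}. Since the rotating states tend to the rest state in $C^\infty$ as $\ep_*\to0$, Theorem \ref{th:main} follows. \hfill$\Box$

\end{document}
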